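# The Harish-Chandra image of the centre of Dist(G), and blocks of classical supergroups in odd characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zubkov and Marko computed the Harish-Chandra image of the centre of $\mathrm{Dist}(GL(1|1))$. We compute it for every $GL(m|n)$, and also for the orthosymplectic, queer and exceptional supergroups. This determines the centre modulo its nilradical. The answer disproves the conjecture of Marko and Zubkov that the image consists of all supersymmetric elements. We also classify the blocks of these supergroups, and show that central characters separate the blocks of $GL(m|n)$ and $Q(n)$.

## 1. Introduction

Let $K$ be algebraically closed of characteristic $p>2$. Let $G$ be a *quasireductive* supergroup, that is, an algebraic supergroup whose even subgroup $G_0$ is connected reductive. Fix a maximal torus $T\subset G_0$, with character group $X$ and Weyl group $W$. Let $\Phi=\Phi_0\cup\Phi_1$ be the even and odd roots of $\mathfrak g=\operatorname{Lie}G$. Choose positive roots by a linear function on $X$, and put
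$$\rho=\tfrac12\sum_{\alpha\in\Phi_0^+}\alpha-\tfrac12\sum_{\alpha\in\Phi_1^+}\alpha,\qquad w\cdot\lambda=w(\lambda+\rho)-\rho .$$

Let $Z$ be the supercentre of $\mathrm{Dist}(G)$, and let $Z_r=Z\cap \mathrm{Dist}(G_r)$, where $G_r$ is the $r$-th Frobenius kernel. Identify $\mathrm{Dist}(T_r)$ with the algebra of functions $X/p^rX\to K$. Let $h:Z\to \mathrm{Dist}(T)$ be the Harish-Chandra homomorphism, recalled in §5.

### 1.1. Previous results

Building on Haboush's work in the even case [H], Zubkov and Marko [ZM] computed $Z$ and $h(Z)$ for $GL(1|1)$. They also showed that central characters separate its blocks.

In [MZ3] they introduced an algebra $SS=\bigcup SS_r$ of supersymmetric elements as an upper bound for $h(Z)$, and found bases of the $SS_r$. They conjectured that $h(Z)=SS$ for all $GL(m|n)$, noting that $GL(1|1)$ was the only case in which $h(Z)$ was known.

On blocks, the following is known.

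- The blocks of $GL(m|n)$ are described in [MZ1] by chains of even-linked and odd-linked dominant weights.
- Linkage principles, which are necessary conditions for lying in one block, are proved for $Q(n)$ in [BK] and for orthosymplectic supergroups in [MZ2]. The latter treats $OSp(1|2)$ in detail. A linkage principle for restricted representations of basic Lie superalgebras is proved in [PS].
- Shibata [S2] recently determined the typical blocks in type I, including those of $OSp(2|2n)$.
- The blocks of the periplectic supergroup, which we do not consider, are determined in [MZ4].

### 1.2. The linkage relation

Call $G$ *basic* if $\mathfrak g^T=\operatorname{Lie}T$, all root spaces $Ke_\alpha$ are one-dimensional, and the roots on each line $\mathbb R\alpha$ have one of the following forms.

- **(E)** $\pm\alpha$, both even.
- **(I)** $\pm\alpha$, both odd. Put $h_\alpha=[e_\alpha,e_{-\alpha}]$.
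- **(O)** $\pm\alpha$ odd and $\pm2\alpha$ even, with $[e_\alpha,e_\alpha]\ne0$.

Examples are $GL(m|n)$, the connected orthosymplectic supergroup $OSp(M|2n)$, and, for $p>3$, the Chevalley supergroups of types $D(2,1;\zeta)$, $F(4)$ and $G(3)$.

For $G=Q(n)$, each root $\alpha=\epsilon_i-\epsilon_j$ is both even and odd. We say it has type **(Q)** and put $h_\alpha=e_{ii}+e_{jj}$.

Let $\alpha$ be the shortest positive root on its line, let $\xi\in\frac12X$, and let $1\le r\le\infty$. Write $v_p$ for the $p$-adic valuation. Define $D=D_r(\xi,\alpha)$ as follows.

- **(E)** Put $a=\langle\xi,\alpha^\vee\rangle$ and $d=v_p(a)$. Then $D=\{0,a\}+p^{d+1}\mathbb Z$ if $d<r$, and $D=\{0\}$ otherwise.
- **(I)** $D=\mathbb Z$ if $\xi(h_\alpha)=0$ in $K$, and $D=\{0\}$ otherwise.
- **(O)** Put $a=2\langle\xi,(2\alpha)^\vee\rangle$. Then $D=\{0,a\}+2p\mathbb Z$.
- **(Q)** $D=\mathbb Z$ if $\xi(h_\alpha)=0$ in $K$. Otherwise $D$ is as in (E).

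For every $\xi$ that we use, $a$ is an integer, and it is odd in type (O); see §4.

Let $\sim_r$ be the equivalence relation on $X$ generated by the *moves*
$$\lambda\longmapsto\lambda-k\alpha,\qquad k\in D_r(\lambda+\rho,\alpha).$$
No dominance condition is imposed. Write $\sim$ for $\sim_\infty$, which is the increasing union of the $\sim_r$, and write $[\lambda]$ for the $\sim$-class of $\lambda$.

### 1.3. New results

**Theorem A.** *Let $G$ be basic or $Q(n)$. Then*
$$h(Z)=\{f\in \mathrm{Dist}(T): f(\lambda)=f(\mu)\text{ whenever }\lambda\sim\mu\},$$
*and $h(Z_r)=h(Z)\cap \mathrm{Dist}(T_r)$. The indicator functions of the distinct sets $[\lambda]+p^rX$ form a basis of $h(Z_r)$.*

*Moreover, $\ker h$ is the nilradical of $Z$, and $Z=\mathcal E\oplus\ker h$, where $\mathcal E\cong h(Z)$ is the span of the even central idempotents.*

We identify a simple module with its parity shift. Let $L(\lambda)$ and $L_r(\lambda)$ be the simple modules of highest weight $\lambda$ for $G$ and $G_rT$, respectively.

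**Theorem B.** *Let $G$ be basic or $Q(n)$.*

1. *$L_r(\lambda)$ and $L_r(\mu)$ lie in the same block of $G_rT$ if and only if $\lambda\sim_r\mu$.*
2. *Simple $G$-modules $L(\lambda)$ and $L(\mu)$ lie in the same block of $G$ if and only if $\lambda\sim\mu$.*

For the classical series, the classes have a closed form. Call $\lambda$ *atypical* if $(\lambda+\rho)(h_\alpha)=0$ for some root $\alpha$ of type (I) or (Q), and *typical* otherwise.

For $GL(m|n)$ and $OSp(M|2n)$, use the standard orthogonal basis of $X$ with $(\epsilon_i,\epsilon_i)=1=-(\delta_j,\delta_j)$. Put $x_i=(\lambda+\rho,\epsilon_i)$ and $y_j=(\lambda+\rho,\delta_j)$. The *core* of $\lambda$ is
$$c(\lambda)=\sum_i\langle x_i\rangle-\sum_j\langle y_j\rangle .$$
Here $\langle x\rangle$ is the basis element indexed by the residue of $x$, in the free abelian group on $\mathbb F_p$ for $GL$, and on $\mathbb F_p/\{\pm1\}$ for $OSp$. For $Q(n)$, put $x_i=\lambda_i$ and $c(\lambda)=\sum_i(\langle x_i\rangle-\langle -x_i\rangle)$, in the free abelian group on $\mathbb F_p$.

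For an irreducible component $\Psi$ of $\Phi_0$, put
$$d_\Psi(\lambda)=\min_{\beta\in\Psi}v_p\langle\lambda+\rho,\beta^\vee\rangle .$$
There is one exception: for the symplectic component of $OSp(M|2n)$ with $M$ odd, put $d_\Psi=0$. We use the convention $p^\infty=0$.

**Theorem C.** *Let $G$ be $GL(m|n)$, $OSp(M|2n)$ or $Q(n)$. Then*
$$[\lambda]=\begin{cases}W\cdot\lambda+\sum_\Psi p^{d_\Psi(\lambda)+1}\mathbb Z\Psi&\text{if $\lambda$ is typical},\\ \{\mu\in\lambda+\mathbb Z\Phi:\ c(\mu)=c(\lambda)\}&\text{if $\lambda$ is atypical}.\end{cases}$$

Let $t(a,b)$ be the number of pairs of multisets in $\mathbb F_p$, of sizes $a$ and $b$, with disjoint supports. Put $N_k=\binom{p+k-1}{k}-p$ and $R_k=\binom{p+k-2}{k}$.

**Corollary D.** *Let $G=GL(m|n)$ with $m,n\ge1$.*

1. *For all $r\ge1$,*
$$\begin{aligned}\dim h(Z_r)={}&p^{r-1}\sum_{k=1}^{\min(m,n)}t(m-k,n-k)\\&+p^{2r-2}\Big(t(m,n)+(r-1)(N_mR_n+N_nR_m)+(r-1)^2\tfrac{p-1}{p}N_mN_n\Big).\end{aligned}$$
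2. *With the variables shifted by $\rho$, we have $h(Z_r)=SS_r$ if and only if $r=1$ or $m=n=1$. The conjecture $h(Z)=SS$ is false for every $(m,n)\neq(1,1)$, with or without the shift.*
3. *Two simple $G$-modules lie in the same block if and only if they have the same central character. The same holds for $Q(n)$.*

For $GL(m|n)$, Theorem B(2) is a version of [MZ1] in which intermediate weights need not be dominant. Its typical type I case also follows from [S2]. To my knowledge, the blocks of orthosymplectic and queer supergroups of general rank, and of the exceptional supergroups, had not been classified in characteristic $p$.

We do not determine the structure of the nilradical of $Z$.

## 2. Preliminaries

Modules are supermodules and homomorphisms are even. Apart from injective $G$-modules, all modules are finite-dimensional. Blocks are the classes of simple modules generated by nonsplit extensions and parity shifts. Every module is the direct sum of its block components. We change parities when necessary without comment.

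Fix a finite $r$, and put $q=p^r$ and $A=A_r=\mathrm{Dist}(G_r)$. We use the following standard facts [MS, S1].

- $\mathrm{Dist}(G)=\bigcup_sA_s=\mathrm{Dist}(G_0)A$. Submodules and homomorphisms of $G$-modules are the same as those over $\mathrm{Dist}(G)$.
- $A$ has a PBW basis, with factors in any order, built from $\mathrm{Dist}(T_r)$, the even divided powers $e_\alpha^{(k)}$ with $k<q$, and a weight basis of $\mathfrak g_{\bar1}$.
- A $G_rT$-module is an $X$-graded $A$-module in which $f\in \mathrm{Dist}(T_r)$ acts in degree $\lambda$ by $f(\lambda)$.
- The Frobenius map $F^r:G\to G_0$ identifies $G/G_r$ with $G_0$. We write $V^{[r]}$ for the pullback of a $G_0$-module $V$.

Each chamber $C$ of the root hyperplane arrangement in $\operatorname{Hom}(X,\mathbb R)$ gives a triangular decomposition $A=A_C^-A^0A_C^+$. Up to parity there is a unique simple $A^0$-module $\mathfrak u(\lambda)$ of weight $\lambda$. Its dimension $u(\lambda)$ is $1$ for basic $G$. For $Q(n)$ it is a Clifford module, and $u(\lambda)$ depends only on the number of coordinates of $\lambda$ not divisible by $p$.

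The baby Verma module $M_C(\lambda)=A\otimes_{A^0A_C^+}\mathfrak u(\lambda)$ has a simple head and character
$$u(\lambda)e^\lambda\prod_{\alpha\in\Phi_0^+(C)}(1+e^{-\alpha}+\dots+e^{-(q-1)\alpha})\prod_{\alpha\in\Phi_1^+(C)}(1+e^{-\alpha}).\tag{1}$$
From now on $C$ is the chamber of our fixed positive system. The heads $L_r(\lambda)$ of the $M_C(\lambda)$ are all the simple $G_rT$-modules. Their characters are linearly independent, so a character determines composition factors.

**Lemma 1.** *Simple $G_rT$-modules remain simple over $A$, and nonsplit extensions remain nonsplit. Moreover, $L_r(\lambda)\cong L_r(\mu)$ over $A$, up to parity, if and only if $\lambda-\mu\in qX$.*

*Proof.* The space of $A$-homomorphisms between two $G_rT$-modules is graded by $qX$. The degree zero part of a splitting is a splitting, which proves the statement about extensions.

A nonzero homogeneous map between simple $G_rT$-modules is bijective, so it shifts the highest weight by its degree. Conversely, the grading of a module can be shifted by any element of $qX$. This proves the last statement, and shows that $\operatorname{End}_A(L)=K$ for simple $L$. The $A$-socle of $L$ is $T$-stable, so $L$ is semisimple over $A$, and hence simple. ∎

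For a line $\ell$ spanned by a root, let $A^\ell$ be the subalgebra generated by $A^0$ and the root vectors on $\ell$, including their divided powers. It has baby Verma modules $M^\ell_\pm(\lambda)$ for the two choices of positive roots. Let $L^\ell(\lambda)$ be the head of $M^\ell_+(\lambda)$.

Let $\rho_\ell$ be the contribution to $\rho$ of the roots on $\ell$, and put
$$\tau_\ell=(q-1)\sum_{\alpha\in\Phi_0^+\cap\ell}\alpha+\sum_{\alpha\in\Phi_1^+\cap\ell}\alpha,\qquad \tau=\sum_\ell\tau_\ell .$$
Then $\tau_\ell+2\rho_\ell\in qX$. For $Q(n)$ we have $\rho_\ell=0$, so in all cases $u(\lambda-\tau_\ell)=u(\lambda)$.

**Lemma 2.** *There is a nonzero homomorphism $M_C(\lambda)\to M_{-C}(\lambda-\tau)$, and every nonzero one has simple image. The same holds for $M^\ell_+(\lambda)\to M^\ell_-(\lambda-\tau_\ell)$.*

*Proof.* The source and target have the same character. So the $\lambda$-weight space of the target is a simple $A^0$-module, killed by the augmentation ideal of $A_C^+$. This gives a nonzero map.

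The target is free of rank $u(\lambda)$ over the finite-dimensional local Hopf superalgebra $A_C^+$, whose space of left integrals is one-dimensional [ZM, §2]. Hence the $A_C^+$-invariants of the target are exactly its $\lambda$-weight space. Every nonzero submodule has nonzero invariants, and therefore contains this space. The submodule generated by this space is thus simple, and it is the image of every nonzero map.

The proof for $A^\ell$ is identical. ∎

In types (I) and (Q) we have $\alpha(h_\alpha)=0$. In type (I) this follows from $2[e_\alpha,h_\alpha]=[[e_\alpha,e_\alpha],e_{-\alpha}]=0$. Replacing $\xi$ by $\xi-k\alpha$ replaces $a$ by $a-2k$. The definitions therefore give
$$D_r(\xi-k\alpha,\alpha)=D_r(\xi,\alpha)-k\qquad\text{for }k\in D_r(\xi,\alpha),\tag{2}$$
$$D_r(\xi+q\nu,\alpha)=D_r(\xi,\alpha)\qquad\text{for }\nu\in X.\tag{3}$$

## 3. Rank one

Case (E) below is classical. For related calculations in cases (O) and (Q), see [MZ2, WZ].

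**Lemma 3.** *Let $\alpha$ be the shortest positive root on $\ell$, and let $D=D_r(\lambda+\rho_\ell,\alpha)$.*

1. *Every composition factor of $M^\ell_+(\lambda)$ is $L^\ell(\lambda-k\alpha)$ for some $k\in D$ with $k\ge0$.*
2. *If $D\neq\{0\}$, the least positive $k\in D$ occurs.*

*Proof.* For part 2 it suffices to find a nonzero *singular* vector of weight $\lambda-k\alpha$, meaning one killed by all positive root vectors and their divided powers. In the first three cases, let $v$ span $\mathfrak u(\lambda)$.

**Type (I).** The module has basis $v,e_{-\alpha}v$, and $e_\alpha e_{-\alpha}v=\lambda(h_\alpha)v$. Since $\rho_\ell(h_\alpha)=0$, both claims follow.

**Type (E).** Here $a=\langle\lambda,\alpha^\vee\rangle+1$. Let $e,f$ be the standard root vectors. The module has basis $v_k=f^{(k)}v$ for $0\le k<q$, and
$$e^{(j)}v_k=(-1)^j\binom{k-a}{j}v_{k-j},\qquad f^{(j)}e^{(j)}v_k=(-1)^j\binom{k-a}{j}\binom kj v_k,$$
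where $v_i=0$ for $i<0$.

Suppose $\lambda-k\alpha$ is the highest weight of a composition factor. Then the second scalar vanishes for $0<j<q$. Take $j=p^i$. By Lucas' theorem, for each $i<r$ the $i$-th $p$-adic digit of $k$ or of $k-a$ is zero. These digits agree for $i<d$. Hence $k=0$ if $d\ge r$, and $k\equiv0$ or $a\pmod{p^{d+1}}$ if $d<r$.

If $d<r$, the least positive $k\in D$ satisfies $k<p^{d+1}$ and $k\equiv a\pmod {p^{d+1}}$. The first formula shows that $v_k$ is singular.

**Type (O).** Put $e=e_\alpha$ and $E=e^2$. Complete $E$ to a standard triple $E,H,F$ for the root $2\alpha$, and put $f=[e,F]$. Then $ef+fe=H$. With $b=\langle\lambda,(2\alpha)^\vee\rangle$, we have $a=2b+1$.

The module has basis $v_{2j}=F^{(j)}v$ and $v_{2j+1}=fv_{2j}$ for $0\le j<q$. Let $c_k$ be the eigenvalue of $fe$ on $v_k$. Weight spaces are one-dimensional, so $ef$ acts on $v_k$ by $c_{k+1}$ for $k<2q-1$. Thus $c_0=0$ and $c_k+c_{k+1}=b-k$, which gives
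$$c_{2j}=-j,\qquad c_{2j+1}=b-j .$$
So $c_k=0$ exactly when $k\in D$. This proves part 1.

The least positive $k\in D$ is odd and less than $2p$. From $c_k=0$ and $fv_{k-1}\ne0$ we get $ev_k=0$. Hence $E^{(j)}v_k=0$ for $0<j<p$. For $j\ge p$ the same holds by weights. So $v_k$ is singular.

**Type (Q).** Let $S\cong SL_2$ be the subgroup attached to $\alpha$, with torus $T_S$, natural module $V$ and standard triple $e,H,f$. For $x\in\mathfrak{sl}_2$, let $\bar x$ be its odd copy. The element $h_\alpha$ acts on $M=M^\ell_+(\lambda)$ by the scalar $c=\lambda(h_\alpha)$. On $M$ we have
$$[x,\bar y]=\overline{[x,y]},\qquad \bar x\bar y+\bar y\bar x=c\operatorname{tr}(xy).$$

If $c=0$, part 1 is trivial. Since $\bar H^2=0$ on $M$, there is $0\ne v\in\mathfrak u(\lambda)$ with $\bar Hv=0$. The vector $\bar fv$ is nonzero. It is singular because $e\bar fv=\bar Hv=0$ and $\bar e\bar fv=cv=0$.

Suppose $c\ne0$. The assignment $\bar x\mapsto x\otimes\theta$ identifies the Clifford algebra of $\mathfrak{sl}_2$ with
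$$\operatorname{End}(V)\otimes K[\theta]/(\theta^2-c).$$
Indeed, it respects the relations, it is surjective, and both algebras have dimension $8$. It is also $S$-equivariant, with $\theta$ invariant.

Consequently, every subquotient $M'$ of $M$ has the form $V\otimes\mathcal F(M')$, where $\mathcal F=\operatorname{Hom}_{\operatorname{End}(V)}(V,-)$ is an exact functor to $S_rT_S$-modules. The group $S_rT_S$ acts diagonally and commutes with $\theta$.

Put $a=\langle\lambda,\alpha^\vee\rangle$. Let $B$ be the baby Verma module of $S_rT_S$ of highest weight $a-1$. Dividing characters gives $\operatorname{ch}\mathcal F(M)=u(\lambda)\operatorname{ch}B$.

Let $B'\subset\mathcal F(M)$ be the submodule generated by the top weight space. It is $\theta$-stable. So $V\otimes B'$ is stable under $\bar f$ and all $f^{(j)}$, and it contains $\mathfrak u(\lambda)$. Hence $V\otimes B'=M$. Comparing dimensions gives $\mathcal F(M)\cong B^{\oplus u(\lambda)}$.

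If $L^\ell(\lambda-k\alpha)$ occurs in $M$, its image under $\mathcal F$ has highest weight $a-1-2k$. So $B$ has a composition factor of that highest weight, and type (E) gives $k\in D$.

For the least positive $k\in D$, type (E) gives a singular vector $v_k\in B$. If $v_+$ is a highest vector of $V$, then $v_+\otimes v_k$ is killed by all $e^{(j)}$ with $j>0$ and by $\bar e=e\otimes\theta$. It is therefore singular. ∎

## 4. Blocks of $G_rT$

We prove Theorem B(1). We use Doty's method of factoring an intertwining map through adjacent Borel subgroups [Dt], which was adapted to supergroups in [MZ1, MZ2].

Choose a generic segment from a point $\gamma\in C$ to a point of $-C$. It crosses each root hyperplane exactly once, and crosses them one at a time. Let $\ell_1,\dots,\ell_t$ be the root lines in the order of crossing, and let $\gamma_i$ be the crossing points. Let $C=C_0,\dots,C_t=-C$ be the chambers traversed. Write $\alpha_i,\rho_i,\tau_i$ for the data attached to $\ell_i$, and put
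$$\sigma_i=\tau_1+\dots+\tau_i,\qquad M_i(\lambda)=M_{C_i}(\lambda-\sigma_i).$$
By (1),
$$\operatorname{ch}M_i(\lambda)=\operatorname{ch}M_0(\lambda).\tag{4}$$

The roots with $\gamma_i\ge0$ define a parabolic subalgebra of $A$ with quotient $A^{\ell_i}$. Let $\mathcal I_i$ be inflation to this subalgebra followed by induction to $A$. By PBW it is exact and faithful, and
$$\mathcal I_iM^{\ell_i}_+(\lambda-\sigma_{i-1})=M_{i-1}(\lambda),\qquad \mathcal I_iM^{\ell_i}_-(\lambda-\sigma_i)=M_i(\lambda).$$

**Step 1: comparing the shifts.** We claim that
$$D_r(\lambda-\sigma_{i-1}+\rho_i,\alpha_i)=D_r(\lambda+\rho,\alpha_i).\tag{5}$$
Put $\eta=\sum_{j>i}\rho_j-\sum_{j<i}\rho_j$. Since $\tau_j+2\rho_j\in qX$,
$$\lambda+\rho\equiv\lambda-\sigma_{i-1}+\rho_i+\eta\pmod{qX}.$$
Now $2\eta$ is the sum of the even weights minus the sum of the odd weights of $\mathfrak n=\bigoplus_{\gamma_i(\beta)>0}\mathfrak g_\beta$.

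The reflection in an even root on $\ell_i$ fixes $\gamma_i$, and hence fixes $\eta$. So $\eta$ vanishes on the corresponding coroot. In types (I) and (Q), $2\eta(h_{\alpha_i})$ is the supertrace of $h_{\alpha_i}$ on $\mathfrak n$. This is zero, because $h_{\alpha_i}$ is a bracket of two elements preserving $\mathfrak n$.

Together with (3), this proves (5). It also proves the integrality and parity of $a$ asserted in §1.2.

**Step 2: moves preserve blocks.** Let $k$ be the least positive element of $D_r(\lambda+\rho,\alpha_i)$, if there is one. By Lemma 3 and (5), the nonzero module
$$\mathcal I_iL^{\ell_i}(\lambda-\sigma_{i-1}-k\alpha_i)$$
is a subquotient of both $M_{i-1}(\lambda)$ and $M_{i-1}(\lambda-k\alpha_i)$. By (4), $M_0(\lambda)$ and $M_0(\lambda-k\alpha_i)$ share a composition factor. Both have simple heads, so $L_r(\lambda)$ and $L_r(\lambda-k\alpha_i)$ lie in one block.

By (2), every move is a composite of such least moves and their inverses.

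**Step 3: if $L_r(\mu)$ occurs in $M_0(\lambda)$, then $\mu\sim_r\lambda$.** Apply $\mathcal I_i$ to the rank one map of Lemma 2. This gives a map $\varphi_i:M_{i-1}(\lambda)\to M_i(\lambda)$. The rank one map has kernel the radical of its source. So, by Lemma 3 and (5), $\ker\varphi_i$ is filtered by quotients of modules
$$M_{i-1}(\lambda-k\alpha_i),\qquad 0<k\in D_r(\lambda+\rho,\alpha_i).$$
By (4), none of these has $\lambda$ as a weight. Hence $\varphi_t\cdots\varphi_1$ is injective on the $\lambda$-weight space. By Lemma 2 its image is $L_r(\lambda)$.

If $\mu\ne\lambda$, then $L_r(\mu)$ occurs in the kernel of this composite, and so in some $\ker\varphi_i$. By (4), it occurs in $M_0(\lambda')$ for some $\lambda'=\lambda-k\alpha_i\sim_r\lambda$ with $k>0$. We have
$$\gamma(\mu)\le\gamma(\lambda')\le\gamma(\lambda)-\min_j\gamma(\alpha_j).$$
Repeating the argument therefore reaches $\mu$ in finitely many steps.

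**Step 4: extensions.** Let $0\to L_r(\mu)\to Y\to L_r(\lambda)\to0$ be nonsplit, with $\lambda\ne\mu$.

If $\gamma(\lambda)\ge\gamma(\mu)$, then $Y_\lambda\cong\mathfrak u(\lambda)$ consists of singular vectors and generates $Y$. So $Y$ is a quotient of $M_0(\lambda)$.

Otherwise, the same argument with the chamber $-C$ shows that $Y^*$ is a quotient of $M_{-C}(-\mu)$. By (1), the dual of that module has the character of $M_0(\mu)$. So $L_r(\lambda)$ occurs in $M_0(\mu)$.

In both cases Step 3 gives $\lambda\sim_r\mu$. This proves Theorem B(1). ∎

## 5. The centre

An element $z\in Z_r$ commutes with $\mathrm{Dist}(T)$, so it has weight zero. If $z$ is even, it acts on $L_r(\lambda)$ by a scalar. If $z$ is odd, then $z^2=0$, so the submodule $zL_r(\lambda)$ is zero. In general, let $h(z)(\lambda)$ be the scalar by which $z$ acts on $L_r(\lambda)$.

This scalar does not change when $r$ increases, since $L_r(\lambda)$ is a composition factor of $L_s(\lambda)$ for $s\geq r$. By Lemma 1, $h(z)\in \mathrm{Dist}(T_r)$. For basic $G$, evaluation on a highest vector shows that $h$ is the PBW projection used in [ZM, MZ3].

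**Proof of Theorem A.** An even $z\in Z_r$ has a single eigenvalue on each indecomposable $G_sT$-module, for every $s\ge r$. By Theorem B(1), $h(z)$ is constant on all $\sim_s$-classes, and hence on all $\sim$-classes.

Conversely, let $f\in \mathrm{Dist}(T_r)$ be constant on $\sim$-classes, and let $\Omega\subset X$ be a level set of $f$. We construct an idempotent of $Z_r$ whose image is the indicator function $1_\Omega$.

Let $1_\nu$ be the primitive idempotents of $\mathrm{Dist}(T_r)$, with $\nu$ running over representatives of $X/qX$. Grade $A=\bigoplus_\nu A1_\nu$ by placing $1_\nu$ in degree $\nu$. This makes the left regular module a $G_rT$-module.

By Theorem B(1), $A=P\oplus P'$, where the composition factors of $P$ have highest weights in $\Omega$, and those of $P'$ have highest weights outside $\Omega$. Since $\Omega+qX=\Omega$, Lemma 1 shows that $P$ and $P'$ have no common composition factor over $A$, even up to parity. Right multiplication therefore preserves both.

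It follows that $P=Ae_\Omega$ for an even idempotent $e_\Omega$ that is central in $A$. It acts on $L_r(\lambda)$ by $1_\Omega(\lambda)$.

The connected smooth group $G_0$ permutes the finitely many even central idempotents of $A$, so it fixes each of them. Thus $e_\Omega$ commutes with $\mathrm{Dist}(G_0)$, and hence with $\mathrm{Dist}(G)=\mathrm{Dist}(G_0)A$. So $e_\Omega\in Z_r$ and $h(e_\Omega)=1_\Omega$. This proves the descriptions of $h(Z)$ and $h(Z_r)$, and shows that $h(\mathcal E)=h(Z)$.

Each move for $\sim$ is either a move for $\sim_r$ or a translation by an element of $qX$. By (3), $\sim_r$ is invariant under translation by $qX$. So the sets $[\lambda]+qX$ are the classes of the equivalence relation generated by $\sim$ and congruence modulo $qX$. This gives the stated basis.

Finally, suppose $z\in Z_r$ and $h(z)=0$. Then $z$ kills every composition factor of $A$, so it is nilpotent. The converse holds because $\mathrm{Dist}(T)$ is reduced. The algebra $\mathcal E$ is spanned by commuting idempotents, so it is reduced. Hence $\mathcal E\cap\ker h=0$. ∎

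## 6. Blocks of $G$

We use two published results.

- If $N$ is a normal subsupergroup of $G$, then $K[G]$ is an injective $N$-module [Z, §§5–6]. Consequently, injective $G$-modules are injective over $N$.
- The principal block of $G_0$ contains every simple module whose highest weight lies in $p\mathbb Z\Phi_0$. This is a special case of Donkin's block theorem [Dn]; see [J, II.7.2].

The next proposition holds for every quasireductive supergroup, as does the first sentence of Lemma 1, with the same proof.

**Proposition 4.** *Let $s>r$, and let $L,L'$ be simple $G$-modules. Suppose that $L$ is simple over $G_r$ and $L'$ is simple over $G_s$. If they lie in the same block of $G_sT$, then they lie in the same block of $G$.*

*Proof.* Let $N$ be the preimage under $F^s$ of the scheme-theoretic centre of $G_0$. Then $N$ is normal in $G$, and $G_s\subset N\subset G_sT$. The $G/N$-modules are the modules $V^{[s]}$ for which all weights of $V$ lie in $\mathbb Z\Phi_0$.

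Every simple $G$-module is semisimple over $N$, because its $N$-socle is stable under $G_0(K)$ and under $\mathfrak g$.

Let $\mathcal B$ be the block of $L$. Call a simple $N$-module $S$ *good for $\mathcal B$* if every simple $G$-module containing $S$ lies in $\mathcal B$.

**Step 1: $L|_N$ is good.** The functor $V\mapsto V^{[r]}\otimes L$, from ordinary $G_0$-modules to $G$-modules, is exact. It is fully faithful because $\operatorname{End}_{G_r}(L)=K$. It therefore preserves indecomposability, and so maps the principal block of $G_0$ into $\mathcal B$.

Let $L''$ be a simple $G$-module containing $L|_N$. Then $\operatorname{Hom}_N(L,L'')=V^{[s]}$ for a nonzero $G_0$-module $V$ with weights in $\mathbb Z\Phi_0$. Evaluation gives a surjection
$$(V^{[s-r]})^{[r]}\otimes L\longrightarrow L''.$$
The weights of $V^{[s-r]}$ lie in $p\mathbb Z\Phi_0$, so this module lies in the principal block of $G_0$. Hence $L''\in\mathcal B$.

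**Step 2: goodness passes across extensions.** Let $0\to S'\to Y\to S\to0$ be a nonsplit extension of simple $N$-modules. Suppose $S$ is good.

Let $L''$ be any simple $G$-module containing $S'$, and let $I$ be its injective hull. Since $I$ is injective over $N$, the inclusion of $S'$ extends to a map $Y\to I$. This map is injective, because the socle of $Y$ is $S'$.

The $G$-submodule of $I$ generated by $Y$ is finite-dimensional with socle $L''$, so it lies in one block. One of its composition factors contains $S$, and so lies in $\mathcal B$. Hence $L''\in\mathcal B$, and $S'$ is good.

A module $S$ is good for $\mathcal B$ exactly when $S^*$ is good for the dual block. Applying the same argument to $Y^*$ shows that if $S'$ is good, then so is $S$.

**Step 3.** By Lemma 1, a chain of nonsplit $G_sT$-extensions joining $L$ to $L'$ restricts to a chain of nonsplit extensions of simple $N$-modules. By Steps 1 and 2, $L'|_N$ is good. Hence $L'\in\mathcal B$. ∎

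**Proof of Theorem B(2).** For a finite-dimensional $G$-module $Y$, the algebras $A_s$ and $\mathrm{Dist}(G)$ have the same image in $\operatorname{End}_K(Y)$ for all large $s$. So for large $s$, a given $L(\lambda)$ is simple over $G_s$ and restricts to $L_s(\lambda)$. Likewise, a given nonsplit extension remains nonsplit over $G_sT$.

By Theorem B(1), simple modules in one $G$-block therefore have $\sim$-equivalent highest weights. Conversely, if $\lambda\sim\mu$, then $\lambda\sim_s\mu$ for all large $s$. Now apply Theorem B(1) and Proposition 4. ∎

## 7. Proof of Theorem C

Call a move along $\alpha$ *atypical* if $\alpha$ has type (I) or (Q) and $(\lambda+\rho)(h_\alpha)=0$. Modulo $p$, this condition reads

- $x_i\equiv y_j$ for $GL$;
- $x_i\equiv\pm y_j$ for $OSp$;
- $x_i\equiv-x_j$, with $i\neq j$, for $Q$.

An atypical move slides such a cancelling pair of coordinates, keeping the congruence.

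Every other move takes $\lambda$ into $\{\lambda,s_\beta\cdot\lambda\}+p\mathbb Z\beta$, where $\beta$ is the positive even root on the line. Thus all moves preserve the core, typicality, and the coset modulo $\mathbb Z\Phi$. Taking $k=a$ shows that $\lambda\sim w\cdot\lambda$ for all $w\in W$.

### Typical weights

Put $\Lambda=\sum_\Psi p^{d_\Psi(\lambda)+1}\mathbb Z\Psi$ and $\Omega=W\cdot\lambda+\Lambda$. All weights in $\Omega$ are typical and have the same numbers $d_\Psi$. Hence $\Omega$ is stable under moves, and $[\lambda]\subset\Omega$.

For the converse, fix $\mu\in\Omega$ and a component $\Psi$ with $d=d_\Psi<\infty$. It suffices to show that $\mu+p^{d+1}\mathbb Z\Psi\subset[\mu]$. Put
$$\Psi'=\{\beta\in\Psi: v_p\langle\mu+\rho,\beta^\vee\rangle=d\}.$$
This set is the same for all weights in $\mu+\Lambda$. Each of these weights can be moved by $\pm p^{d+1}\beta$ for every $\beta\in\Psi'$.

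Suppose $\Psi'\ne\emptyset$. We show that it generates $\mathbb Z\Psi$. In the standard Euclidean metric, the squared root lengths are $1$, $2$ or $4$, which are prime to $p$. So $\Psi'=\{\beta\in\Psi:\phi(\beta)\ne0\}$ for a homomorphism $\phi:\mathbb Z\Psi\to\mathbb F_p$.

Reflections in roots outside $\Psi'$ preserve $\Psi'$, and reflections in roots of $\Psi'$ preserve its real span. By irreducibility, that span is $\mathbb R\Psi$. So each $\beta\in\Psi\setminus\Psi'$ is non-orthogonal to some $\beta'\in\Psi'$. One of $\beta'\pm\beta$ is then a root, and it lies in $\Psi'$. Hence $\beta\in\mathbb Z\Psi'$, as required.

If $\Psi'=\emptyset$, then $M$ is odd, $\Psi$ is the symplectic component, and $d=0$. For each root $\delta_j$ of type (O), the number $a$ is an odd multiple of $p$ at every weight of $\mu+pX$. So $D=p\mathbb Z$, and all translations by $\pm p\delta_j$ are moves. They generate a lattice containing $p\mathbb Z\Psi$.

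### Atypical weights

We first show that, for atypical $\lambda$,
$$\lambda+p\mathbb Z\Phi\subset[\lambda].\tag{6}$$
By (3), $\sim_1$ is invariant under translation by $pX$. Therefore
$$\Gamma=\{\nu\in X:\lambda\sim_1\lambda+p\nu\}$$
is a subgroup of $X$, and it depends only on the $\sim_1$-class of $\lambda$.

Let $\alpha$ be a root giving an atypical move at $\lambda$. Then $\alpha\in\Gamma$. Let $\beta$ be an even root with $\langle\alpha,\beta^\vee\rangle\neq0$. This pairing is $\pm1$ or $\pm2$. So some $\mu=\lambda-k\alpha\sim_1\lambda$ satisfies $\langle\mu+\rho,\beta^\vee\rangle\not\equiv0\pmod p$. Whatever the type of the line through $\beta$, we then have $\mu\sim_1\mu+p\beta$. Thus $\beta\in\Gamma$.

Renumber so that $\alpha$ involves the first coordinates. Besides $\alpha$, the group $\Gamma$ then contains

- all roots $\epsilon_1-\epsilon_i$ and $\delta_1-\delta_j$, for $GL$;
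- all roots $\epsilon_1\pm\epsilon_i$, $\delta_1\pm\delta_j$ and $2\delta_1$, and also $\epsilon_1$ if $M$ is odd, for $OSp$;
- all roots $\epsilon_1-\epsilon_i$, for $Q$.

In each case these roots and $\alpha$ generate $\mathbb Z\Phi$. This proves (6).

Now let $\mu\in\lambda+\mathbb Z\Phi$ have the same core as $\lambda$. In each of the two weights, use atypical moves to turn cancelling pairs of nonzero residues into $(0,0)$, until no such pairs remain. The remaining nonzero residues are determined with multiplicity by the core, up to sign for $OSp$. The numbers of zero residues are then determined too.

The resulting weights are therefore conjugate modulo $p$ under the dot action of $W$. For $OSp(2m|2n)$, only even numbers of sign changes of the $x_i$ are allowed. This causes no difficulty, because atypicality guarantees that some $x_i$ now has residue zero.

We obtain $\lambda'\sim\lambda$ and $\mu'\sim\mu$ with $\lambda'-\mu'\in pX\cap\mathbb Z\Phi$. The group $X/\mathbb Z\Phi$ is $\mathbb Z$, $\mathbb Z/2$ or $0$, so this intersection is $p\mathbb Z\Phi$. By (6), $\lambda'\sim\mu'$. ∎

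## 8. Proof of Corollary D

Write $|\lambda|$ for the sum of the coordinates of $\lambda$. For $GL(m|n)$ and $Q(n)$ we have $\mathbb Z\Phi=\{\nu:|\nu|=0\}$.

**Part 1.** By Theorem A we must count the sets $[\lambda]+qX$.

An atypical set is determined by its core and by $|\lambda|$ modulo $q$. The possible cores are the pairs of multisets with disjoint supports and sizes $m-k,n-k$, where $k\ge1$. The core fixes $|\lambda|$ modulo $p$, and all $p^{r-1}$ lifts occur. This gives the first term.

A typical set is a product of a class of $x$'s and a class of $y$'s whose residues modulo $p$ have disjoint supports. Here the class of $x\in(\mathbb Z/q)^k$ is
$$S_kx+p^{d+1}\{\nu\in\mathbb Z^k:|\nu|=0\},\qquad d=\min_{i,j}v_p(x_i-x_j).$$
Let $b_k(r)$ be the number of these classes.

Each of the $N_k$ nonconstant residue multisets has $d=0$. It carries $p^{r-1}$ classes, distinguished by $\sum x_i$ modulo $q$. Each of the $p$ constant multisets carries $b_k(r-1)$ classes, as one sees by subtracting the constant and dividing by $p$. Hence
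$$b_k(r)=p\,b_k(r-1)+p^{r-1}N_k,\qquad b_k(0)=1,$$
and so $b_k(r)=p^r+rp^{r-1}N_k$. A constant multiset therefore carries $p^{r-1}\big(1+(r-1)N_k/p\big)$ classes.

Among the $t(m,n)$ pairs with disjoint supports, the first multiset is constant in $pR_n$ pairs. The second is constant in $pR_m$ pairs, and both are constant in $p(p-1)$ pairs. Summing the products of the class numbers gives the second term.

**Part 2.** After the shift by $\rho$, the algebra $SS_r$ of [MZ3] consists of the functions $f$ on $X/qX$ satisfying two conditions:

- $f(w\cdot\lambda)=f(\lambda)$ for $w\in W$;
- $f(\lambda-\alpha)=f(\lambda)$ whenever $\alpha$ is odd and $(\lambda+\rho)(h_\alpha)=0$.

The second is stated there as a divisibility condition, which in a function algebra means vanishing on a zero set.

Theorem A gives $h(Z_r)\subset SS_r$. If $r=1$, or if there are no even roots, these two conditions account for all moves modulo $qX$. Equality then holds.

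Now let $r\ge2$ and $m\ge2$; the case $n\ge2$ is symmetric. Choose $\lambda$ with
$$(x\mid y)\equiv(1,0,\dots,0\mid2,\dots,2)\pmod q.$$
This weight is typical. The indicator function of $W\cdot\lambda+qX$ is dot-invariant and vanishes on all atypical weights, so it lies in $SS_r$. It takes the value $1$ at $\lambda$ and the value $0$ at $\lambda+p(\epsilon_1-\epsilon_2)\sim\lambda$. So it does not lie in $h(Z)$.

In particular, $\dim\big(h(Z)\cap \mathrm{Dist}(T_r)\big)<\dim SS_r$. Hence no translation of the variables gives $h(Z)=SS$.

**Part 3.** By Theorem A, $L(\lambda)$ and $L(\mu)$ have the same central character if and only if
$$\mu\in\bigcap_r\big([\lambda]+p^rX\big).$$
By Theorem B, it suffices to show that this intersection is $[\lambda]$.

If $\lambda$ is atypical, every $\mu$ in the intersection has $c(\mu)=c(\lambda)$ and $|\mu|=|\lambda|$. So $\mu\sim\lambda$ by Theorem C.

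If $\lambda$ is typical, write $[\lambda]=W\cdot\lambda+\Lambda$ as in §7. For some $w\in W$, we have $\mu-w\cdot\lambda\in\Lambda+p^rX$ for infinitely many $r$. The torsion subgroup of $X/\Lambda$ is a $p$-group, so $\bigcap_rp^r(X/\Lambda)=0$. Hence $\mu\in w\cdot\lambda+\Lambda$. ∎

**Examples.** For $GL(1|1)$, part 1 gives $p^{2r-1}(p-1)+p^{r-1}$, in agreement with [ZM]. For $GL(2|1)$ it gives
$$\dim h(Z_r)=p^r+p^{2r-2}\binom p2\big(r(p-1)+1\big).$$
For $p=3$ and $r=2$ this is $144$, whereas the formula in [MZ3] gives $\dim SS_2=198$.

Part 3 does not extend to all basic supergroups. For $OSp(1|2)$ we have $X=\mathbb Z$ and $[0]=\{0,-1\}+2p\mathbb Z$. Thus $L(0)$ and $L(p)$ have the same central character but lie in different blocks.
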